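\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1]{\par\smallskip\noindent\textbf{Proof#1:}\ }{\hfill$\bullet$\par\smallskip}
\newcommand{\heading}[1]{\par\smallskip\noindent\textbf{#1:}\ }
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{E_{\mathrm{b}}}
\newcommand{\Emd}{E_{\mathrm{md}}}
\newcommand{\Ct}{\tilde{C}}

\begin{document}

\title{Unequal Error Protection at Capacity:\\ An Elementary Converse for the Special Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borade, Nakibo\u{g}lu and Zheng showed that a block code operating at capacity, on a discrete memoryless channel with positive transition probabilities and no feedback, cannot give even one bit a positive error exponent. We prove this in about a page, without types, the blowing-up lemma or any concentration inequality. The proof edits the channel output until it is independent of the bit, and bounds the cost of the edits by the gap to capacity. It also shows that the best exponent of the bit vanishes linearly in that gap. The same accounting gives short proofs of their results on a special message and on special bits with feedback.
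\end{abstract}

\section{Introduction}

At capacity, the overall error probability of a code cannot decay exponentially with the block length. A small part of the information, such as a header or an alarm, might still be protected exponentially well. Unequal error protection (UEP) is the study of this possibility.

Borade, Nakibo\u{g}lu and Zheng \cite{bnz} found that the answer depends on what is protected. Without feedback, a special \emph{message} can have a positive error exponent at capacity, but a special \emph{bit} cannot. The impossibility result, \cite[Theorem 1]{bnz}, is what separates the two kinds of protection, and we regard it as the main theorem of that paper. Our purpose is to give it a simple proof.

The proof rests on one inequality. If $Q$ is the law of $n$ channel outputs, $q^n$ is an i.i.d.\ law, and $\lambda$ is the smallest transition probability, then
\begin{equation}\label{eq:rev}
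D(q^n\|Q)\le \frac{2}{\lambda^2}\,D(Q\|q^n).
\end{equation}
At capacity, Fano's inequality makes the right side $o(n)$ for both values of the bit. A lower bound on the error probability needs the left side.

Section \ref{sec:model} fixes the notation. Sections \ref{sec:nofb} and \ref{sec:fb} state the results without and with feedback, and Section \ref{sec:future} mentions what is left open. The proofs are in Sections \ref{sec:pf} and \ref{sec:pffb}. The proof of the main theorem is Section \ref{sec:pfbit}, and it uses only the textbook facts listed in Section \ref{sec:facts}.

\subsection{Previous Work and Contribution}

The proof in \cite{bnz} passes to fixed composition codes by expurgation and by doubling the block length. It then counts output sequences by conditional type and applies the blowing-up lemma \cite{ck}. We know of no other published proof. In other converse problems the blowing-up lemma has been replaced by reverse hypercontractivity \cite{lhv}.

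The shortest proof that we can assemble from the literature goes as follows. Polyanskiy and Verd\'u \cite{pv} showed that $\ln Q$ is Lipschitz in the Hamming metric. Polyanskiy and Wu \cite[Section 4]{pw} used this property to bound divergences between output laws by a transportation distance. Marton's inequality \cite{marton86}, proved by a sequential coupling together with Pinsker's and Jensen's inequalities, bounds that distance by $D(Q\|q^n)$. These steps give $D(q^n\|Q)=O\big(\sqrt{nD(Q\|q^n)}\big)$, which suffices for the theorem.

Our proof keeps only the sequential coupling from this chain. We view the coupling as a second channel and compute its divergence from the true one. No metric, Lipschitz estimate or transportation inequality is needed, and the square root disappears. We have not found this computation, inequality (\ref{eq:rev}), or the linear bound of Corollary \ref{cor:lin} in the literature. The ingredients are not ours. The coupling is Marton's \cite{marton86}, and estimates like (\ref{eq:budget1}) below underlie her quadratic inequality \cite{marton96}. Comparison with a channel on which the decoder must fail is Haroutunian's method \cite{har}. That good codes have $D(Q\|q^n)=o(n)$, for the capacity-achieving $q$, is due to Shamai and Verd\'u \cite{sv}.

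Two other converse arguments are singled out in \cite{bnz} as new, one for a special message and one for special bits with feedback. We shorten these too, though the gain is more modest. We keep the stopping time of Berlin, Nakibo\u{g}lu, Rimoldi and Telatar \cite{bnrt}, as \cite{bnz} does, but remove the auxiliary rate--exponent function and the concavity arguments built on it. That function also handles rates below capacity (see \cite{ngzc,wang}), which our argument does not. The coding schemes are those of Kudryashov \cite{kud} and of \cite{bnz}. We do not revisit the results of \cite{bnz} on many special messages, erasures, multiple layers or false alarms.

\section{Channel Model and Notation}\label{sec:model}

\subsection{Channels and Block Codes}

The channel is discrete and memoryless, with finite alphabets. We write $W_x$ for the output distribution of the input letter $x$, and call it a row of the channel. As in \cite{bnz}, we assume that
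\[
\lambda\triangleq\min_{x,y}W_x(y)>0 .
\]
Every mixture of rows then has all entries at least $\lambda$. The capacity is $C>0$, and $q$ is the capacity-achieving output distribution, which is a mixture of rows. Logarithms are natural.

A block code of length $n$ maps a message $M$, uniform on a set $\M$ with $|\M|\ge2$, to a codeword $X^n$. The decoder forms $\hat M$ from the output $Y^n$. The error probability is $P_e=\Pr[\hat M\ne M]$. In bit-wise problems $\M=\M_1\times\M_2$ with $|\M_1|\ge 2$, and $M=(M_1,M_2)$. The special part $M_1$ has error probability $P_{e,1}=\Pr[\hat M_1\neq M_1]$.

\subsection{Reliable Code Sequences}

A sequence of codes is \emph{reliable} if $P_e\to0$. Its rate is $\liminf \frac1n\ln|\M|$. It is \emph{capacity-achieving} if it is reliable and has rate $C$. The \emph{exponent} of a probability $p$ along the sequence is $\liminf\frac1n\ln\frac1p$.

\subsection{Standard Facts}\label{sec:facts}

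Besides the chain rule, convexity and data processing for divergence, we use the following facts \cite{ck,gal}.
\begin{itemize}
\item[(F1)] $D(W_x\|q)\le C$ for every $x$ \cite[Theorem 4.5.1]{gal}.
\item[(F2)] (Fano) If $M$ is uniform on $\M$ and can be guessed from $Y$ with error probability at most $\epsilon$, then $I(M;Y)\ge(1-\epsilon)\ln|\M|-\ln2$.
\item[(F3)] $P(A)\ln\frac1{P'(A)}\le D(P\|P')+\ln 2$ for every event $A$. This is data processing applied to the indicator of $A$.
\item[(F4)] $D(P\|P')\le\sum_y (P(y)-P'(y))^2/P'(y)$. This follows from $\ln u\le u-1$.
\end{itemize}

\section{UEP at Capacity: Block Codes without Feedback}\label{sec:nofb}

\subsection{Special bit}

\begin{definition}
$\Eb(R)$ is the supremum of the exponent of $P_{e,1}$ over reliable sequences with $\M_1=\{0,1\}$ and rate at least $R$. The special bit exponent is $\Eb\triangleq\Eb(C)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{bnz}}, with an explicit bound]\label{thm:bit}
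$\Eb=0$. More precisely, every code of length $n$ with $\M_1=\{0,1\}$ satisfies
\begin{equation}\label{eq:main}
\ln\frac1{4P_{e,1}}\le\frac4{\lambda^2}\Big(nC-(1-P_e)\ln|\M_2|+\ln2\Big).
\end{equation}
\end{theorem}

\heading{Intuitive interpretation}
Place a jammer who knows the bit between the channel and the decoder. The jammer occasionally overwrites an output letter, just often enough to make the sequence exactly i.i.d.\ with law $q$. The decoder then learns nothing about the bit and errs half the time. At capacity the output is already nearly i.i.d., so the jammer rarely acts, and the jammed channel is within divergence $o(n)$ of the true one. The true channel therefore fools the decoder with probability at least $e^{-o(n)}$.

\smallskip
The bound (\ref{eq:main}) has the right order near capacity. Let
\[
\beta\triangleq\max_{x,x'}\Big(-\ln\sum_y\sqrt{W_x(y)W_{x'}(y)}\Big)>0 .
\]

\begin{corollary}\label{cor:lin}
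For $0<R<C$,
\[
\frac{\beta}{C}\,(C-R)\le \Eb(R)\le\frac4{\lambda^2}\,(C-R).
\]
\end{corollary}

\subsection{Special message}

\begin{definition}
$\Emd$ is the supremum of the exponent of $\Pr[\hat M\ne1\mid M=1]$ over capacity-achieving sequences. The red-alert exponent is $\Ct\triangleq\max_x D(q\|W_x)$, and $x_r$ is a maximizing letter.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{bnz}}]\label{thm:md}
$\Emd=\Ct$.
\end{theorem}

\heading{Optimal strategy}
Send the special message by repeating $x_r$, and decode to it unless the output looks like a sample from $q^n$.

\section{UEP at Capacity: Variable Length Block Codes with Feedback}\label{sec:fb}

With feedback, the input $X_t$ is a function of $(M,Y^{t-1})$. Decoding takes place at a stopping time $\tau$ of the output sequence, with $T\triangleq\E[\tau]<\infty$. Rates and exponents are normalized by $T$ in place of $n$. The superscript $f$ marks the corresponding optimal exponents.

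\subsection{Special message}

\begin{theorem}[{\cite[Theorem 8]{bnz}}]\label{thm:mdf}
$\Emd^f=\Ct$.
\end{theorem}

\subsection{Special bits}

\begin{definition}
$E^f_{\mathrm{bits}}(r)$ is the supremum of the exponent of $P_{e,1}$ over capacity-achieving sequences with feedback that satisfy $\liminf\frac1T\ln|\M_1|\ge r$.
\end{definition}

\begin{theorem}[{\cite[Theorems 5 and 6]{bnz}}]\label{thm:bits}
$E^f_{\mathrm{bits}}(r)=(1-r/C)\,\Ct$ for $0\le r\le C$. For a single special bit, $\Eb^f=\Ct$.
\end{theorem}

\heading{Optimal strategy}
Send $M_1$ first. If it is received correctly, send $M_2$. Otherwise send the special message of Theorem \ref{thm:md}, which tells the receiver to start again.

\section{Future directions}\label{sec:future}

Corollary \ref{cor:lin} determines the order of $\Eb(R)$ near capacity but not its slope. We have not optimized the constant in (\ref{eq:rev}). It would be interesting to know whether the best choice of jammer gives the exact slope.

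\section{Block Codes without Feedback: Proofs}\label{sec:pf}

\subsection{Proof of Theorem \ref{thm:bit}}\label{sec:pfbit}

\begin{lemma}\label{lem:rev}
Let an arbitrary random sequence $X^n$ be sent over the channel without feedback, and let $Q$ be the law of the output $Y^n$. Then $D(q^n\|Q)\le\frac2{\lambda^2}D(Q\|q^n)$.
\end{lemma}

\begin{pf}{}
Let $p_t$ be the law of $Y_t$ given $Y^{t-1}$. It is a mixture of rows, so its entries are at least $\lambda$. Put $\epsilon_t=1-\min_y q(y)/p_t(y)\in[0,1)$. Then $q-(1-\epsilon_t)p_t$ is nonnegative with total mass $\epsilon_t$, so
\[
q=(1-\epsilon_t)\,p_t+\epsilon_t\, r_t
\]
for some distribution $r_t$. Both $\epsilon_t$ and $r_t$ are functions of $Y^{t-1}$. Using fresh randomness at each time, let $Z_t=Y_t$ with probability $1-\epsilon_t$, and otherwise draw $Z_t$ from $r_t$.

Given $Y^{t-1}$, the sequence $Z^{t-1}$ is independent of $(X^n,Y_t)$. Hence:
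\begin{itemize}
\item given $(Y^{t-1},Z^{t-1})$, the letter $Z_t$ has law $q$, and so $Z^n$ has law $q^n$;
\item given $(X^n,Y^{t-1},Z^{t-1})$, the letter $Z_t$ has law $V_t\triangleq(1-\epsilon_t)W_{X_t}+\epsilon_t r_t$.
\end{itemize}
Since $V_t-W_{X_t}=\epsilon_t(r_t-W_{X_t})$, fact (F4) gives
\begin{equation}\label{eq:cost}
D(V_t\|W_{X_t})\le\epsilon_t^2\Big(\sum_y\frac{r_t(y)^2}{W_{X_t}(y)}-1\Big)\le\frac{\epsilon_t^2}{\lambda}.
\end{equation}
Next let $g(u)=u-1-\ln u\ge0$. Keeping only the letter $y$ that defines $\epsilon_t$, we get
\begin{equation}\label{eq:budget1}
D(p_t\|q)=\sum_y p_t(y)\,g\Big(\frac{q(y)}{p_t(y)}\Big)\ge\lambda\, g(1-\epsilon_t)\ge\frac{\lambda\epsilon_t^2}{2}.
\end{equation}
Therefore
\begin{align*}
D(q^n\|Q)&\le D(P_{X^nZ^n}\|P_{X^nY^n})&&\text{(data processing)}\\
&=\sum_t\E\, D(P_{Z_t|X^n,Z^{t-1}}\|W_{X_t})&&\text{(chain rule, no feedback)}\\
&\le\sum_t\E\, D(V_t\|W_{X_t})&&\text{(convexity, as $P_{Z_t|X^n,Z^{t-1}}=\E[V_t\mid X^n,Z^{t-1}]$)}\\
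&\le\frac2{\lambda^2}\sum_t\E\, D(p_t\|q)&&\text{(by (\ref{eq:cost}) and (\ref{eq:budget1}))}.
\end{align*}
By the chain rule, the last sum equals $D(Q\|q^n)$.
\end{pf}

\begin{pf}{ of Theorem \ref{thm:bit}}
Let $Q_b$ be the law of $Y^n$ given $M_1=b$. By (F1) and (F2),
\begin{equation}\label{eq:gap}
\frac12\sum_{b}D(Q_b\|q^n)=\sum_t\E\, D(W_{X_t}\|q)-I(M_2;Y^n|M_1)\le nC-(1-P_e)\ln|\M_2|+\ln2 .
\end{equation}
Consider the event $A=\{(b,y^n):\hat M_1(y^n)\ne b\}$. It has probability $P_{e,1}$ under the true law $P_{M_1Y^n}$, and probability exactly $1/2$ under the product law $P_{M_1}\times q^n$. By (F3) and Lemma \ref{lem:rev},
\[
\frac12\ln\frac1{4P_{e,1}}\le D(P_{M_1}\times q^n\|P_{M_1Y^n})=\frac12\sum_bD(q^n\|Q_b)\le\frac2{\lambda^2}\cdot\frac12\sum_bD(Q_b\|q^n).
\]
Together with (\ref{eq:gap}), this is (\ref{eq:main}). Along a capacity-achieving sequence the right side of (\ref{eq:main}) is $o(n)$, so $\Eb=0$.
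\end{pf}

\subsection{Proof of Corollary \ref{cor:lin}}

\begin{pf}{}
For the upper bound, divide (\ref{eq:main}) by $n$. For the lower bound, send $M_2$ with a capacity-achieving code of length $\lceil nR/C\rceil$. In the remaining $\ell$ positions, send the bit by repeating one of the two letters that attain $\beta$. Maximum likelihood decoding of the bit errs with probability at most $e^{-\beta\ell}$, by the Bhattacharyya bound.
\end{pf}

\subsection{Proof of Theorem \ref{thm:md}}\label{sec:pfmd}

\subsubsection{Achievability}~

\begin{pf}{}
Let
\[
G=\Big\{y^n:\ \sum_t\ln\frac{q(y_t)}{W_{x_r}(y_t)}\ge n\Ct-n^{3/4}\Big\}.
\]
Chebyshev's inequality gives $q^n(G)\to1$. The special codeword repeats $x_r$, and the decoder declares it whenever $Y^n\notin G$. By the definition of $G$, it is missed with probability at most $e^{-n\Ct+n^{3/4}}$.

Draw $\lceil e^{nC-n^{3/4}}\rceil$ ordinary codewords with i.i.d.\ letters from a capacity-achieving input distribution. On $G$, decode among them by maximum likelihood. Averaged over this ensemble, the maximum likelihood error probability vanishes by Shannon's random coding bound, and the output has law $q^n$. So for some codebook the average error probability of the ordinary messages vanishes. After discarding the worse half, we have $e^{nC-o(n)}$ ordinary messages, each with error probability at most some $\gamma_n\to0$.
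\end{pf}

\subsubsection{Converse}
A block code is a special case of a code with feedback, so $\Emd\le\Ct$ follows from the converse in Section \ref{sec:pfmdf}.

\section{Variable Length Block Codes with Feedback: Proofs}\label{sec:pffb}

By Bayes' rule, one output letter multiplies the posterior probability of any set of messages by at least $\lambda$. In particular $P_e\ge\frac12\E[\lambda^\tau]\ge\frac12\lambda^T$. So $T\to\infty$ and $|\M|\to\infty$ along every capacity-achieving sequence.

Let $p_t$ again be the law of $Y_t$ given $Y^{t-1}$, and let $\sigma\le\tau$ be a stopping time. The chain rule applies to $Y^\sigma$: the event $\{\sigma\ge t\}$ is determined by $Y^{t-1}$, each one-step log-likelihood ratio is at most $\ln\frac1\lambda$ in absolute value, and $\E[\sigma]<\infty$. With (F1) it gives
\begin{equation}\label{eq:budget}
I(M;Y^\sigma)+\E\sum_{t\le\sigma}D(p_t\|q)=\E\sum_{t\le\sigma}D(W_{X_t}\|q)\le C\,\E[\sigma].
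\end{equation}
Both converses below apply (F3) to the pair of laws in the next lemma.

\begin{lemma}\label{lem:fb}
For each code of a capacity-achieving sequence, let $\sigma\le\tau$ be a stopping time, and let $S$ be a nonempty set of messages determined by $Y^\sigma$. Let $P$ be the law of $Y^\tau$, and let
\[
P'(y^\tau)=\Pr[y^\sigma]\,\Pr[y^\tau\mid y^\sigma,\,M\in S].
\]
Then $D(P\|P')\le\Ct\,(T-\E[\sigma])+o(T)$.
\end{lemma}

\begin{pf}{}
Taking $\sigma=\tau$ in (\ref{eq:budget}) and using (F2) gives $\E\sum_{t\le\tau}D(p_t\|q)=o(T)$.

Fix $\eta>0$. There is a constant $K$ such that all mixtures of rows $p$ and $w$ satisfy
\[
D(p\|w)\le\Ct+\eta+K\,D(p\|q).
\]
Indeed, $D(q\|w)\le\Ct$ by convexity, so the inequality holds for $p$ in a neighborhood of $q$ by uniform continuity. Outside that neighborhood $D(p\|q)$ is bounded away from zero, while $D(p\|w)\le\ln\frac1\lambda$.

The one-step law $p_t'$ of $P'$ equals $p_t$ for $t\le\sigma$, and is a mixture of rows for $t>\sigma$. Hence
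\[
D(P\|P')=\E\sum_{\sigma<t\le\tau}D(p_t\|p'_t)\le(\Ct+\eta)(T-\E[\sigma])+K\cdot o(T).
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{pf}

\subsection{Proof of Theorem \ref{thm:mdf}}\label{sec:pfmdf}

\subsubsection{Achievability}
Use the codes of Section \ref{sec:pfmd} and ignore the feedback.

\subsubsection{Converse}~

\begin{pf}{}
In Lemma \ref{lem:fb} take $\sigma=0$ and $S=\{1\}$, and let $A=\{\hat M\ne1\}$. Then $P'(A)$ is the missed detection probability, and $P(A)\ge1-P_e-1/|\M|\to1$. By (F3), $\ln\frac1{P'(A)}\le\Ct T+o(T)$.
\end{pf}

\subsection{Proof of Theorem \ref{thm:bits}}

\subsubsection{Achievability}~

\begin{pf}{}
Take the codes of Section \ref{sec:pfmd} with lengths
\[
n_1=\lceil nr/C+\sqrt n\,\rceil,\qquad n_2=\lceil n(1-r/C)+\sqrt n\,\rceil .
\]
Their ordinary messages form $\M_1$ and $\M_2$. For a single bit, take $r=0$ and keep two messages of the first code.

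In each round the transmitter sends $M_1$ with the first code, and learns the receiver's estimate through the feedback. It then uses the second code to send $M_2$ if that estimate is correct, and the special message if it is not. If the second block is decoded as the special message, a new round begins. Otherwise the receiver stops with its two estimates.

For every message, a round ends in a restart or an error with probability at most $\gamma=\gamma_{n_1}+\gamma_{n_2}\to0$. It ends with a wrong $\hat M_1$ only if the special message is missed, which has probability at most $e^{-n_2\Ct+o(n)}$. The expected number of rounds is at most $1/(1-\gamma)$. Thus $T=n+o(n)$, $P_e\to0$ and $P_{e,1}\le e^{-n(1-r/C)\Ct+o(n)}$. The rates of $M_1$ and $M$ are $r$ and $C$.
\end{pf}

\subsubsection{Converse}~

\begin{pf}{}
Fix $0<\delta<1/2$, and let $\pi_t=\min_m\Pr[M_1\ne m\mid Y^t]$. Let $\sigma$ be the first time at which $\pi_t\le\delta$, or $\tau$ if that comes earlier. Let $\tilde M_1$ be a minimizing $m$ at time $\sigma$. Since $\pi_0\ge1/2$ and $\pi_t\ge\lambda\pi_{t-1}$, we have
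\[
\lambda\delta\le\pi_\sigma\le\delta+\pi_\tau .
\]
Hence $\Pr[\tilde M_1\ne M_1]=\E[\pi_\sigma]\le\delta+P_e$. By (\ref{eq:budget}) and (F2),
\[
C\,\E[\sigma]\ge I(M_1;Y^\sigma)\ge(1-\delta)\,rT-o(T).
\]
In Lemma \ref{lem:fb}, let $S$ be the set of messages whose first part differs from $\tilde M_1$, and let $A=\{\hat M_1=\tilde M_1\}$. Then $P(A)\ge1-\delta-2P_e$. Also $\Pr[y^\tau,\,M\in S]=\pi_\sigma P'(y^\tau)$, so
\[
P_{e,1}\ge\Pr[A,\ M\in S]\ge\lambda\delta\,P'(A).
\]
Fact (F3) and Lemma \ref{lem:fb} now give
\[
\limsup\frac1T\ln\frac1{P_{e,1}}\le\frac{\Ct}{1-\delta}\Big(1-\frac{(1-\delta)r}{C}\Big).
\]
Let $\delta\to0$. The case $r=0$ includes a single special bit.
\end{pf}

\end{document}
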